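\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\zz}{\mathbf Z}
\newcommand{\qq}{\mathbf Q}
\newcommand{\bq}{\mathbf q}
\newcommand{\cs}{\mathcal S}
\newcommand{\cu}{\mathcal U}
\newcommand{\ci}{\mathcal I}
\newcommand{\cac}{\mathcal C}
\newcommand{\In}{\operatorname{In}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}\quad}

\title[Coxeter groups with group ring coefficients]
{Cohomology of Coxeter groups with group ring coefficients: a short proof}
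\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis, Dymara, Januszkiewicz and Okun computed the graded $W$--modules
associated to natural filtrations of $H^*(W;\zz W)$, $H^*_c(\cu)$ and
$H_*(\cu)$, where the Coxeter group $W$ acts on $\cu$ as a reflection group.
We give a short proof of their theorem, based on the subword property of the
Bruhat order. The isomorphisms are explicit, and the same argument gives
presentations of the modules themselves.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $A:=\zz W$. The left
action of $W$ on $A$ is used to form $H^*(W;A)$, and the right action makes
this cohomology a right $W$--module. Davis \cite{d98} found the underlying
abelian group. Davis, Dymara, Januszkiewicz and Okun \cite{ddjo} then filtered
it by submodules and identified the successive quotients. The purpose of this
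paper is to give a short proof of their theorem. We begin by recalling their
notation.

For $T\subset S$, write $W_T$ for the subgroup generated by $T$. Call $T$
\emph{spherical} if $W_T$ is finite, and let $\cs$ be the poset of such $T$.
Let $A^T$ be the right ideal of elements of $A$ fixed under left
multiplication by $W_T$, and put
\[
A^{>T}:=\sum_{U\supsetneq T}A^U,\qquad F_p:=\sum_{|T|\ge p}A^T .
\]
Let $K$ be the geometric realization of $\cs$, let $K_s\subset K$ be that of
$\{T\in\cs\mid s\in T\}$, and put $K^U:=\bigcup_{s\in U}K_s$.

\begin{Theorem}[\cite{ddjo}]
The ideals $F_p$ induce a filtration of $H^*(W;A)$ by right $W$--modules,
whose $p$th quotient is isomorphic to
\[
\bigoplus_{T\in\cs,\ |T|=p}H^*(K,K^{S-T})\otimes (A^T/A^{>T}).
\]
\end{Theorem}

\begin{Corollary}[\cite{ddjo}]
The $W$--module $H^*(W;A)$ has a finite generating set.
\end{Corollary}

The full statement, \cite[Theorem 4.5]{ddjo}, concerns a complex $\cu$ on
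which $W$ acts as a reflection group. It computes the graded module of
$H_*(\cu)$ in all cases, and that of $H^*_c(\cu)$ for proper cocompact
actions. We prove it in this generality as Theorem~\ref{t:main}.

The proof in \cite{ddjo} starts from two bases of $A$ built from cosets of
finite special subgroups. One is shown to be adapted to the invariants and
the other, by a separate argument, to the coinvariants. The bases split
certain coefficient systems. Further coefficient systems are then attached to
the graded pieces of $A$, and the theorem is extracted from exact sequences
relating these systems. The cohomological half was later extended to
buildings in \cite{ddjmo}, with considerably more geometric input.

We keep from \cite{ddjo} the idea of a triangular basis adapted to all the
$A^T$ at once, and from Davis \cite{d87,d98} the idea of a splitting with one
summand for each $w\in W$. The proof becomes shorter for three reasons.
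\begin{enumerate}
\item Our basis consists of the sums over the Bruhat intervals $[1,w]$. These
are checked to be adapted one generator at a time. No coset representatives
are needed, nor the theorem that descent sets are spherical.
\item The coinvariants need no argument of their own. The submodule being
factored out is spanned by part of the basis.
\item We write down the isomorphism: it is $[z]\otimes a\mapsto[z\otimes a]$.
The formula does not mention the basis, so it is visibly equivariant, and in
the basis it is the identity map. This replaces the auxiliary coefficient
systems and all the exact sequences.
\end{enumerate}
The whole argument consists of Lemma~\ref{l:basis},
Proposition~\ref{p:split} and the proof of Theorem~\ref{t:main}. No result of
\cite{ddjo} is used. The interval sums themselves are not new. They are
familiar from the $0$--Hecke algebra (see Stembridge \cite{stem} or Huang
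\cite[Section 2]{huang}), and they imitate the behavior of the
Kazhdan--Lusztig basis \cite{kl} with respect to descents.

The explicit formula also determines how the graded pieces fit together, which
was left open in \cite{ddjo}. Theorem~\ref{t:pres} is a presentation of
$H^*_c(\cu)$ and of $H_*(\cu)$ as $W$--modules. We have not found it in the
literature, although Dicks and Leary \cite[Theorem 10]{dl} computed the module
$H^*(W;A)$ when the nerve of $(W,S)$ is a closed orientable manifold. In the
last section we carry the proof over to Hecke algebras. Combined with
\cite{ddjmo}, this confirms a conjecture from \cite{ddjo} about buildings.

\section{Preliminaries}\label{s:prelim}

This section only fixes notation. Let $\{e_w\}_{w\in W}$ be the standard basis
of $A$, and let $l$ denote word length. The \emph{support} of $\sum n_we_w$ is
$\{w\mid n_w\ne0\}$. The symbol $\subset$ allows equality.

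\runin{Invariants and coinvariants}
For $T\subset S$ we have a right ideal and a left ideal,
\[
A^T:=\{a\mid e_sa=a\text{ for all }s\in T\},\qquad
H^T:=\{a\mid ae_s=-a\text{ for all }s\in T\}.
\]
Both decrease as $T$ grows. If $T$ is spherical, they are generated by
$\sum_{u\in W_T}e_u$ and $\sum_{u\in W_T}(-1)^{l(u)}e_u$, respectively.
Otherwise they are $0$, because supports are finite. So it makes no difference
whether the sums below run over $\cs$ or over all subsets of $S$. As
companions to $A^{>T}$ and $F_p$, put
\[
H^{>T}:=\sum_{U\supsetneq T}H^U,\qquad F'_p:=\sum_{|T|\ge p}H^T .
\]
The ideal $H^{\{s\}}$ is spanned by the differences $e_w-e_{ws}$. Hence the
module of $W_T$--coinvariants is
\[
A_T:=\zz(W/W_T)=A\Big/\sum_{s\in T}H^{\{s\}} .
\]

\runin{The basic construction}
Let $X$ be a CW complex with a family of subcomplexes $(X_s)_{s\in S}$. Put
$X^T:=\bigcup_{s\in T}X_s$ and, for a cell $c$, put
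$S(c):=\{s\mid c\subset X_s\}$. Thus $c\subset X^T$ exactly when $S(c)$ meets
$T$. The complex $\cu=\cu(W,X)$ is obtained from $W\times X$ by identifying
$(w,x)$ with $(ws,x)$ whenever $x\in X_s$. Its cells are the translates $wc$,
with $w\in W/W_{S(c)}$.

In statements about cohomology we assume, as in \cite{ddjo}, that $W$ acts
properly and cocompactly. This means that $X$ is finite and that each $S(c)$
is spherical. In statements about homology, $X$ is arbitrary.

\runin{Chains and cochains}
Give $C_*(X)\otimes A$ and $C^*(X)\otimes A$ the cellular differential of the
first factor and the $W$--action of the second, on the left for chains and on
the right for cochains. We write $c$ both for an oriented cell and for its
dual cochain. With this convention, $C^*(X,X^{S-T})$ is spanned by the $c$
with $S(c)\subset T$.

The equivariant chain map $c\otimes e_w\mapsto wc$ exhibits $C_*(\cu)$ as a
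quotient of $C_*(X)\otimes A$. The equivariant cochain map
$f\mapsto\sum_{c,w}f(w^{-1}c)\,c\otimes e_w$ exhibits the finitely supported
cochains $C^*_c(\cu)$ as a subcomplex of $C^*(X)\otimes A$. By the description
of the cells of $\cu$,
\[
C^*_c(\cu)=\bigoplus_c c\otimes A^{S(c)},\qquad
C_*(\cu)=\bigoplus_c c\otimes A_{S(c)} .
\]
The filtrations of \cite{ddjo} are given by the subcomplexes
\begin{align*}
C^*(X;\ci(F_p))&:=\bigoplus_c c\otimes\bigl(F_p\cap A^{S(c)}\bigr),\\
C_*(X;\cac(F'_p))&:=\bigoplus_c c\otimes
  \bigl(\text{image of $F'_p$ in }A_{S(c)}\bigr).
\end{align*}
For $p=0$ these are all of $C^*_c(\cu)$ and $C_*(\cu)$.

\section{Group ring coefficients}\label{s:ring}

\runin{Bruhat intervals}
The left and right descent sets of $w\in W$ are
\[
\In'(w):=\{s\in S\mid l(sw)<l(w)\},\qquad
\In(w):=\{s\in S\mid l(ws)<l(w)\}.
\]
Apart from the rule $l(sw),\,l(ws)\in\{l(w)\pm1\}$, we need one fact about
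Coxeter groups, the subword property \cite[Theorem 5.10]{hum}: \emph{if
$s_1\cdots s_k$ is a reduced word for $w$, then the set
\[
[1,w]:=\{1,s_1\}\{1,s_2\}\cdots\{1,s_k\}
\]
of products of its subwords depends only on $w$.} (This is also immediate from
the fact that two reduced words for $w$ differ by braid moves, since the
subwords of either side of a braid relation give the whole dihedral group.)

Every element of $[1,w]$ other than $w$ is shorter than $w$. By choosing a
reduced word which begins, or ends, with $s$, we see that
\begin{equation}\label{e:stable}
s\,[1,w]=[1,w]\ \text{ if }s\in\In'(w),\qquad
[1,w]\,s=[1,w]\ \text{ if }s\in\In(w).
\end{equation}
Put
\[
\beta_w:=\sum_{u\in[1,w]}e_u,\qquad
\gamma_w:=\sum_{u\in[1,w]}(-1)^{l(u)}e_u .
\]

\begin{lemma}\label{l:basis}
For every $T\subset S$, the set $\{\beta_w\mid T\subset\In'(w)\}$ is a
$\zz$--basis of $A^T$, and the set $\{\gamma_w\mid T\subset\In(w)\}$ is a
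$\zz$--basis of $H^T$.
\end{lemma}

\begin{proof}
Since $\beta_w$ is $e_w$ plus shorter terms, the $\beta_w$ form a basis of
$A$. Those with $T\subset\In'(w)$ lie in $A^T$, by \eqref{e:stable}. So it
suffices to show that a nonzero $a\in A^T$ cannot be a combination of the
remaining ones. Take a longest $w$ such that $\beta_w$ occurs in $a$. Then $w$
is a longest element of the support of $a$. For each $s\in T$ this support
also contains $sw$, so $l(sw)<l(w)$. Thus $T\subset\In'(w)$, as required. The
proof for $H^T$ is the same, with $\gamma_w$ for $\beta_w$ and $ws$ for $sw$.
\end{proof}

When submodules are spanned by subsets of one basis, their sums and
intersections are spanned by the unions and intersections of those subsets. So
$F_p$ is spanned by the $\beta_w$ with $|\In'(w)|\ge p$, and $A^{>T}$ by the
$\beta_w$ with $\In'(w)\supsetneq T$. The same holds for $F'_p$ and $H^{>T}$,
with $\gamma_w$ and $\In(w)$.

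\begin{proposition}\label{p:split}
For each $p\ge0$, as complexes of abelian groups,
\begin{align}
C^*(X;\ci(F_p))&=\bigoplus_{|\In'(w)|\ge p}
  C^*(X,X^{S-\In'(w)})\otimes\beta_w,\label{e:cochains}\\
C_*(X;\cac(F'_p))&=\bigoplus_{|\In(w)|\ge p}
  C_*(X,X^{\In(w)})\otimes\gamma_w.\label{e:chains}
\end{align}
\end{proposition}

\begin{proof}
The differential does not touch the second factor, so we need only compare the
underlying groups. Each side of \eqref{e:cochains} is the span of the
$c\otimes\beta_w$ with $S(c)\subset\In'(w)$ and $|\In'(w)|\ge p$.

The kernel of $A\to A_{S(c)}$ is $\sum_{s\in S(c)}H^{\{s\}}$. It is spanned by
the $\gamma_w$ for which $\In(w)$ meets $S(c)$, that is, for which
$c\subset X^{\In(w)}$. So the kernel of $C_*(X)\otimes A\to C_*(\cu)$ is
$\bigoplus_wC_*(X^{\In(w)})\otimes\gamma_w$. This gives \eqref{e:chains} for
$p=0$, and the image of $C_*(X)\otimes F'_p$ consists of the summands with
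$|\In(w)|\ge p$.
\end{proof}

\begin{remark}
For $p=0$, passing to (co)homology recovers the additive formulas of Davis
\cite{d87,d98}.
\end{remark}

\section{$H^*_c(\cu)$ and $H_*(\cu)$ as $W$--modules}\label{s:module}

Fix $T\subset S$ and let $p=|T|$. If $S(c)\subset T$, then
$A^T\subset A^{S(c)}$. Hence $C^*(X,X^{S-T})\otimes A^T$ is a subcomplex of
$C^*(X;\ci(F_p))$. If $S(c)$ meets $T$, then $H^T$ maps to $0$ in $A_{S(c)}$.
Hence $C_*(X)\otimes H^T\to C_*(X;\cac(F'_p))$ factors through
$C_*(X,X^T)\otimes H^T$. The rule $[z]\otimes a\mapsto[z\otimes a]$ therefore
defines maps
\begin{align*}
\mu_T&\colon H^*(X,X^{S-T})\otimes A^T\longrightarrow H^*(X;\ci(F_p)),\\
\mu'_T&\colon H_*(X,X^T)\otimes H^T\longrightarrow H_*(X;\cac(F'_p)).
\end{align*}
They are equivariant, because $W$ acts only on $a$.

\begin{theorem}\label{t:main}
Let $p\ge0$.
\begin{enumerate}
\item The map $H^*(X;\ci(F_p))\to H^*_c(\cu)$ is injective, and the $\mu_T$
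induce an isomorphism of right $W$--modules
\[
\bigoplus_{|T|=p}H^*(X,X^{S-T})\otimes(A^T/A^{>T})\ \cong\
H^*(X;\ci(F_p))\big/H^*(X;\ci(F_{p+1})).
\]
\item The map $H_*(X;\cac(F'_p))\to H_*(\cu)$ is injective, and the $\mu'_T$
induce an isomorphism of left $W$--modules
\[
\bigoplus_{|T|=p}H_*(X,X^T)\otimes(H^T/H^{>T})\ \cong\
H_*(X;\cac(F'_p))\big/H_*(X;\cac(F'_{p+1})).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i)\quad Taking cohomology in \eqref{e:cochains} gives
\begin{equation}\label{e:cohom}
H^*(X;\ci(F_p))=\bigoplus_{|\In'(w)|\ge p}
H^*(X,X^{S-\In'(w)})\otimes\beta_w .
\end{equation}
This is part of the corresponding sum for $p=0$, which proves injectivity.
Also, the quotient by $H^*(X;\ci(F_{p+1}))$ is the sum of the terms with
$|\In'(w)|=p$.

Let $|T|=p$. By Lemma~\ref{l:basis}, the domain of $\mu_T$ is the direct sum
of the groups $H^*(X,X^{S-T})\otimes\beta_w$ with $\In'(w)\supset T$. By its
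definition, $\mu_T$ sends each of these into the $w$--term of \eqref{e:cohom}.
Those with $\In'(w)\supsetneq T$ make up $H^*(X,X^{S-T})\otimes A^{>T}$, and
they land in $H^*(X;\ci(F_{p+1}))$. On those with $\In'(w)=T$, the map $\mu_T$
is the identity. As $T$ varies, the latter account for each $w$ with
$|\In'(w)|=p$ exactly once. So the induced map exists and is bijective.

(ii)\quad Taking homology in \eqref{e:chains} gives
\begin{equation}\label{e:hom}
H_*(X;\cac(F'_p))=\bigoplus_{|\In(w)|\ge p}H_*(X,X^{\In(w)})\otimes\gamma_w,
\end{equation}
and injectivity follows. For $|T|=p$ and $\In(w)\supset T$, the map $\mu'_T$
sends $H_*(X,X^T)\otimes\gamma_w$ into the $w$--term of \eqref{e:hom}. That
term lies in $H_*(X;\cac(F'_{p+1}))$ if $\In(w)\supsetneq T$, and the map is
the identity if $\In(w)=T$. We conclude as in (i).
\end{proof}

This completes the proof of the theorem of \cite{ddjo}. The rest of the paper
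draws further consequences from the maps $\mu_T$ and $\mu'_T$.

\runin{Presentations}
For $T\subset U$, let $j$ denote either of the natural maps
\[
H^*(X,X^{S-T})\to H^*(X,X^{S-U}),\qquad H_*(X,X^T)\to H_*(X,X^U).
\]

\begin{theorem}\label{t:pres}
There are exact sequences of $W$--modules
\begin{gather*}
\bigoplus_{T\subset U}H^*(X,X^{S-T})\otimes A^U\xrightarrow{\ \rho\ }
\bigoplus_{T}H^*(X,X^{S-T})\otimes A^T\xrightarrow{\ \mu\ }H^*_c(\cu)\to0,\\
\bigoplus_{T\subset U}H_*(X,X^T)\otimes H^U\xrightarrow{\ \rho\ }
\bigoplus_{T}H_*(X,X^T)\otimes H^T\xrightarrow{\ \mu'\ }H_*(\cu)\to0.
\end{gather*}
Here $\mu=\sum\mu_T$, $\mu'=\sum\mu'_T$ and
$\rho(x\otimes a)=x\otimes a-j(x)\otimes a$, with the first term in the
summand $T$ and the second in the summand $U$.
\end{theorem}

\begin{proof}
If $x=[z]$, then $\mu$ takes both $x\otimes a$ and $j(x)\otimes a$ to
$[z\otimes a]$. So $\mu\rho=0$. Modulo the image of $\rho$, any
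$x\otimes\beta_w$ can be moved to the summand $T=\In'(w)$. Hence the middle
group is the sum of the image of $\rho$ and the subgroup
$\bigoplus_wH^*(X,X^{S-\In'(w)})\otimes\beta_w$. By \eqref{e:cohom}, $\mu$
maps this subgroup bijectively onto $H^*_c(\cu)$. The second sequence follows
in the same way from \eqref{e:hom}.
\end{proof}

\begin{remark}\label{r:tensor}
The cokernel of the first $\rho$ is the tensor product, over the poset $\cs$,
of the functors $T\mapsto H^*(X,X^{S-T})$ and $T\mapsto A^T$.
Lemma~\ref{l:basis} says that the second functor is free, which explains why
tensoring with it commutes with taking cohomology. Any basis with the property
in that lemma would serve equally well in Proposition~\ref{p:split} and in
this section.
\end{remark}

\section{The cohomology of $W$}\label{s:W}

Take $X=K$. The action of $W$ on $\Sigma:=\cu(W,K)$ is proper and cocompact,
and $\Sigma$ is contractible \cite{d83}. For a proper cocompact action on a
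contractible complex, the cohomology of the group with group ring coefficients
is isomorphic, as a right module, to the compactly supported cohomology of the
complex \cite[Section VIII.7]{brown}. So $H^*(W;A)\cong H^*_c(\Sigma)$, and
Theorem~\ref{t:main}~(i) becomes the Theorem of the Introduction. The
Corollary follows, since $K$ is finite and each $A^T$ is a cyclic module.

\begin{example}
Let $W$ be the free product of three groups of order $2$, with generators
$s_1,s_2,s_3$. For this group the filtration does not split
\cite[Example 5.2]{ddjo}. The complex $K$ is a tripod with endpoints
$K_{s_i}$. The group $H^1(K,K^S)$ is generated by the classes $x_1,x_2,x_3$ of
the outward edges, subject to $x_1+x_2+x_3=0$. The map
$j\colon H^1(K,K^S)\to H^1(K,K^{S-\{s_i\}})$ is onto, with kernel $\zz x_i$.
By Theorem~\ref{t:pres}, the right $W$--module $H^1(W;A)$ has the presentation
\[
\langle\,x_1,x_2,x_3\mid x_1+x_2+x_3=0,\ \ x_is_i=-x_i\ \ (i=1,2,3)\,\rangle .
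\]
\end{example}

\section{Hecke algebras and buildings}\label{s:hecke}

Let $\bq=(q_s)$ be nonzero rational numbers, equal on conjugate generators,
and put $q_w:=q_{s_1}\cdots q_{s_k}$ for a reduced word $s_1\cdots s_k$ for
$w$. The Hecke algebra $A_\bq$ has $\qq$--basis $\{e_w\}$, with
$e_s^2=(q_s-1)e_s+q_s$ and with $e_ue_v=e_{uv}$ when lengths add. Put
\[
A_\bq^T:=\{a\mid e_sa=q_sa\text{ for all }s\in T\},\qquad
H_\bq^T:=\{a\mid ae_s=-a\text{ for all }s\in T\}.
\]
Define coinvariants, filtrations and complexes from these ideals by the
formulas of Section~\ref{s:prelim}.

Left multiplication by $e_s$ preserves each plane spanned by $e_w$ and
$e_{sw}$. In such a plane the solutions of $e_sa=q_sa$ are the multiples of
$e_w+e_{sw}$. Right multiplication by $e_s$ preserves each plane spanned by
$e_w$ and $e_{ws}$, where $l(ws)>l(w)$. There the solutions of $ae_s=-a$ are
the multiples of $e_{ws}-q_se_w$. So the proof of Lemma~\ref{l:basis} applies
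with the same $\beta_w$ and with
$\gamma_w:=\sum_{u\in[1,w]}(-1)^{l(u)}q_u^{-1}e_u$. Since everything else
was deduced from that lemma, we get the following, which contains
\cite[Theorem 7.1]{ddjo}.

\begin{corollary}\label{c:hecke}
Theorems~\ref{t:main} and \ref{t:pres} hold for $A_\bq$--modules, with
$H^*(X;\ci(A_\bq))$ and $H_*(X;\cac(A_\bq))$ in place of $H^*_c(\cu)$ and
$H_*(\cu)$.
\end{corollary}

\runin{$BN$ pairs}
Let $\Phi=G/B$ be the building of a $BN$ pair of type $(W,S)$, with
$q_s+1<\infty$ chambers in each residue of type $\{s\}$. Let $V$ be the space
of finitely supported functions $\Phi\to\qq$, and let $V^T$ consist of those
which are constant on residues of type $T$. In the geometric realization
$|\Phi|$, the cells over a cell $c$ of $K$ correspond to the residues of type
$S(c)$. Thus
\[
C^*_c(|\Phi|;\qq)=\bigoplus_cc\otimes V^{S(c)}\subset C^*(K)\otimes V .
\]
The algebra $A_\bq$ acts on $V$ on the left, commuting with the right action
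of $G$ \cite[Chapter IV, \S2, Exercises 22 and 24]{bourbaki}. For $T\in\cs$,
the right ideal $A^T_\bq$ is generated by the idempotent
$\bigl(\sum_{u\in W_T}q_u\bigr)^{-1}\sum_{u\in W_T}e_u$, which acts on $V$ by
averaging over residues of type $T$. Hence multiplication gives isomorphisms
\begin{equation}\label{e:tensor}
A^T_\bq\otimes_{A_\bq}V\cong V^T,
\end{equation}
compatible with inclusions. The next result is the first of the two
conjectures at the end of \cite{ddjo}. The second, on graded modules, was
proved in \cite{ddjmo}.

\begin{theorem}
As right $G$--modules,
$H^*_c(|\Phi|;\qq)\cong H^*(K;\ci(A_\bq))\otimes_{A_\bq}V$.
\end{theorem}

\begin{proof}
The Decomposition Theorem of \cite{ddjmo}, tensored with $\qq$, provides
subspaces $\widehat V^U$, for $U\in\cs$, such that
$V^T=\bigoplus_{U\supset T}\widehat V^U$ for every $T\in\cs$. Choose a basis
of each $\widehat V^U$, and let $U$ play the role of $\In'(w)$ for its
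elements. This is a basis of $V$ with the property in Lemma~\ref{l:basis}. The
proofs of \eqref{e:cochains} and Theorem~\ref{t:pres} then show that
$H^*_c(|\Phi|;\qq)$ is the cokernel of
\[
\rho\colon\bigoplus_{T\subset U}H^*(K,K^{S-T})\otimes V^U\longrightarrow
\bigoplus_TH^*(K,K^{S-T})\otimes V^T .
\]
Now apply the right exact functor $-\otimes_{A_\bq}V$ to the presentation of
$H^*(K;\ci(A_\bq))$ given by Corollary~\ref{c:hecke}. By \eqref{e:tensor},
$H^*(K;\ci(A_\bq))\otimes_{A_\bq}V$ is the cokernel of the same map.
\end{proof}

\end{document}
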